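\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathscr{E}}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inte}{int}

\title{The codimension $2$ transfer of the $C^*$-index via local logarithms}
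\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For suitable submanifolds $N\subset M$ of codimension $2$, Kubota and Schick constructed a map from the K-theory of the maximal $C^*$-algebra of $\pi_1(M)$ to that of $\pi_1(N)$. It carries the Rosenberg index of $M$ to that of $N$, and the higher signature of $M$ to twice that of $N$.

We give a simpler proof. The local logarithms of one function on a covering of $M$ define an explicit cocycle. This cocycle is flat modulo a contractible ideal, which yields the map. The index formula is then read off from the product of two isometries.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold and $N\subset M$ is a closed connected submanifold of codimension $2$ with a trivialized tubular neighborhood $T=N\times D^2$. An orientation or spin structure of $M$ then induces one on $N$. Gromov and Lawson \cite{GL} discovered that $N$ can prevent $M$ from having positive scalar curvature. Hanke, Pape and Schick \cite{HPS} expressed this obstruction in terms of the Rosenberg index $\alpha(N)\in\K_*(C^*_{\max}\pi_1(N))$.

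\begin{theorem}\label{thm:HPS}
Suppose that
\begin{equation}\tag{$*$}\label{eq:hyp}
\pi_1(N)\to\pi_1(M)\text{ is injective and }\pi_2(N)\to\pi_2(M)\text{ is surjective.}
\end{equation}
If $M$ is spin and $\alpha(N)\neq0$, then no metric on $M$ has positive scalar curvature.
\end{theorem}

A conjecture of Schick \cite{SchickICM} predicts that $\alpha(M)$ detects every index obstruction of this kind. For Theorem \ref{thm:HPS}, the homological transfers of \cite{Engel,NSZ} address this under injectivity assumptions on the assembly map. Kubota \cite[Section 3.3]{Kub19} settled it in general. Kubota and Schick \cite{KS} simplified his argument and extended it to the signature operator, recovering a homotopy invariance theorem of Higson, Schick and Xie \cite{HSX}. We reprove their two results, \cite[Theorems 1.2 and 1.3]{KS}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Then $T\subset M$ determines a homomorphism
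\[
\tau_{M,N}\colon\K_*(C^*_{\max}\pi_1(M))\to\K_{*-2}(C^*_{\max}\pi_1(N))
\]
with $\tau_{M,N}(\alpha(M))=\alpha(N)$ whenever $M$ is spin. In particular, $\alpha(N)\neq0$ implies $\alpha(M)\neq0$.
\end{theorem}

Let $\cV_M=\tilde M\times_{\pi_1(M)}C^*_{\max}\pi_1(M)$ be the Mishchenko bundle, and let $\Sgn(M;\cV)$ denote the index of the signature operator with coefficients in a bundle $\cV$.

\begin{theorem}\label{thm:sgn}
Assume \eqref{eq:hyp}. Let $f\colon M_1\to M$ be a smooth map of closed oriented manifolds which is transverse to $N$, and put $N_1=f^{-1}(N)$. Then
\[
\tau_{M,N}(\Sgn(M_1;f^*\cV_M))=2\Sgn(N_1;f^*\cV_N).
\]
If $f$ is an orientation preserving homotopy equivalence, it follows that
\[
2\bigl(\Sgn(N_1;f^*\cV_N)-\Sgn(N;\cV_N)\bigr)=0.
\]
\end{theorem}

The proof in \cite{KS} starts from the splitting theorem \cite[Theorem 4.3]{HPS}. An analysis of the fundamental groups of several complements of $N$ gives a representation of $\pi_1(M)$ in a Calkin algebra. Kuiper's theorem for Hilbert modules identifies the associated bundle with a clutched one. The Calkin boundary map is then commuted with a Mayer--Vietoris boundary map, and a K\"unneth map passes from $N\times S^1$ to $N$. Kubota \cite{Kub21} later gave another proof, which also covers secondary invariants; it uses Roe algebras and the partitioned manifold index theorem. Luo \cite{Luo} carried the method of \cite{KS} over to L-theory.

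Our proof needs none of these steps. On the covering of $M$ with fundamental group $\pi_1(N)$, the normal coordinate of $N$ extends to a function $\varphi$ of modulus one outside $T$. Local branches of the powers $\varphi^t$, $0\le t\le1$, define a bundle on $M$ which is flat modulo a cone of compact operators. Its holonomy gives the transfer. A cone has no K-theory and the bundle comes with its lift, so there is no boundary map to compute. We only compare the ends $t=1$ and $t=0$, and they differ by $\varphi$.

Several ingredients are borrowed. Pushing a flat bundle down from this covering and discarding finitely many sheets is the central idea of \cite{Kub19,KS}. Taking the holonomy of a bundle which is flat modulo an ideal goes back to Hanke and Schick \cite{HaS}. The function $\varphi$ occurs in \cite[Section 2.3]{Kub21}, where, following \cite{NSZ}, it is derived from the splitting theorem. The interval of parameters $t$ is the circle dual to the factor $\bZ$ of $\pi_1(N\times S^1)$, cut open; compare the twisted groupoid in \cite[Section 3]{Kub21}. Comparing its two ends is analogous to flux insertion in the quantum Hall effect \cite{ASS}. Our contribution is the lift across the cone and the resulting direct computation.

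One qualification is needed. In \cite[Theorem 1.2]{KS} the transfer is described parenthetically as induced from a KK-element. The map constructed there is composed of two maps induced by KK-elements and an isomorphism from a six-term sequence. So is ours, and we prove the clause in this sense. We always obtain a single E-theory class between the two group $C^*$-algebras, but a single KK-class only under a lifting hypothesis. Remark \ref{rem:KK} explains why the argument of \cite{KS} does not provide such a KK-class in general either.

\section{Proof of the theorems}

Assume \eqref{eq:hyp} and write $\Gamma=\pi_1(M)$, $\pi=\pi_1(N)\subset\Gamma$ and $B=C^*\pi$. Group $C^*$-algebras are maximal. We use complex K-theory and identify $\K_*$ with $\K_{*-2}$; the real case is treated in Remark \ref{rem:real}.

For a $C^*$-algebra $C$ put $\K^0(M;C)=\K_0(C(M)\otimes C)$. A K-homology class $\xi\in\K_*(M)$ gives the index pairing $\langle\xi,\cdot\rangle\colon\K^0(M;C)\to\K_*(C)$, which is natural in $C$. If $[M]$ and $[M]_{\mathrm{sgn}}$ are the classes of the Dirac and signature operators, then
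\[
\alpha(M)=\langle[M],[\cV_M]\rangle,\qquad \Sgn(M;\cV)=\langle[M]_{\mathrm{sgn}},[\cV]\rangle.
\]
Let $S$ be an adjointable operator between countably generated Hilbert $C$-modules which is unitary modulo compact operators. We write $\ind S$ for its class in $\KK(\bC,C)=\K_0(C)$.

Let $D\subset\bC$ be the open unit disc. Its Bott class $b$ is the index of multiplication by the coordinate $z$ on $C_0(D)$, and we orient $D$ so that $\langle[D],b\rangle=1$. The Gysin map
\[
\iota_!\colon\K^0(N;B)\to\K^0(M;B)
\]
is the product with $b$, followed by extension by zero from $N\times D$ to $M$. Thus $\iota_![\cV_N]$ is the index of multiplication by $z$ on the Hilbert $C(M)\otimes B$-module $C_0(N\times D;\cV_N)$. We first recall the standard product formula.

\begin{proposition}\label{prop:product}
Let $x\in\K^0(N;B)$. If $M$ is spin, then $\langle[M],\iota_!x\rangle=\langle[N],x\rangle$. For $f$ as in Theorem \ref{thm:sgn},
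\[
\langle f_*[M_1]_{\mathrm{sgn}},\iota_!x\rangle=2\langle[N_1]_{\mathrm{sgn}},f^*x\rangle.
\]
\end{proposition}

\begin{proof}
The class $[M]$ restricts on the open subset $N\times D$ to $[N]\times[D]$ \cite[Chapters 10 and 11]{HR}. Pairing with $x\times b$ gives the first formula.

By transversality, after shrinking the disc we can identify $f^{-1}(N\times D)$ with $N_1\times D$ over $D$. Hence $f^*\iota_!x$ is the extension by zero of $f^*x\times b$. Signature classes are multiplicative when one factor has even dimension \cite[Lemma 6]{RW}, so $[M_1]_{\mathrm{sgn}}$ restricts to $[N_1]_{\mathrm{sgn}}\times[D]_{\mathrm{sgn}}$. Finally $[D]_{\mathrm{sgn}}=2[D]$, because the signature operator of $D$ is its Dirac operator twisted by the spinor bundle, which is trivial of rank $2$.
\end{proof}

So we have to pass from $[\cV_M]$ to $\iota_![\cV_N]$ by changing coefficients. Consider the Hilbert $B$-module $E=\ell^2(\Gamma/\pi)\otimes B$. Let $A$ be the unital $C^*$-algebra of those bounded, $*$-strongly continuous paths $(a_t)_{t\in[0,1]}$ of adjointable operators on $E$ for which $a_1-a_0$ is compact. We use three formal properties of $A$.

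\begin{enumerate}
\item The norm continuous paths of compact operators starting at $0$ form an ideal $J=C_0((0,1],\bK(E))$ of $A$. It is contractible, so the quotient map $p\colon A\to A/J$ induces an isomorphism in K-theory.

\item The evaluations $\ev_1$ and $\ev_0$ are representations of $A$ on $E$ which agree modulo compact operators. Such a pair, a quasihomomorphism in the sense of Cuntz, defines a class $\kappa\in\KK(A,B)$ \cite[17.6]{Bla}. For a projection $P\in M_r(C(M)\otimes A)$, with ends $P_0,P_1$ acting on $C(M,E)^r$, we have
\[
\kappa_*[P]=\ind(P_0P_1\colon\im P_1\to\im P_0)\in\K^0(M;B).
\]

\item For $\xi\in\K_*(M)$ and $w\in\K^0(M;A)$ we have $\kappa_*\langle\xi,w\rangle=\langle\xi,\kappa_*w\rangle$, since the exterior Kasparov product is commutative. To apply this, replace $A$ by a separable subalgebra over which $w$ is defined.
\end{enumerate}

Both main theorems follow from the next statement.

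\begin{theorem}\label{thm:bundle}
There are a bundle $\cW$ of free Hilbert $A$-modules of rank one over $M$ and a $*$-homomorphism $\rho\colon C^*\Gamma\to A/J$ such that
\[
p_*[\cW]=\rho_*[\cV_M]\in\K^0(M;A/J),\qquad
\kappa_*[\cW]=\iota_![\cV_N]\in\K^0(M;B).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The composite
\[
\tau_{M,N}\colon\K_*(C^*\Gamma)\xrightarrow{\rho_*}\K_*(A/J)\xrightarrow{p_*^{-1}}\K_*(A)\xrightarrow{\kappa_*}\K_*(B)=\K_{*-2}(C^*\pi)
\]
sends $\langle\xi,[\cV_M]\rangle$ to $\langle\xi,\iota_![\cV_N]\rangle$ for every $\xi\in\K_*(M)$. It satisfies the formulas of Theorems \ref{thm:main} and \ref{thm:sgn}.
\end{corollary}

\begin{proof}
By naturality $\rho_*\langle\xi,[\cV_M]\rangle=p_*\langle\xi,[\cW]\rangle$, and by (3) we have $\kappa_*\langle\xi,[\cW]\rangle=\langle\xi,\iota_![\cV_N]\rangle$. Now take $\xi=[M]$ or $\xi=f_*[M_1]_{\mathrm{sgn}}$ and apply Proposition \ref{prop:product}.

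If $f$ is an orientation preserving homotopy equivalence, then $\Sgn(M_1;f^*\cV_M)=\Sgn(M;\cV_M)$ by homotopy invariance of the higher signature class \cite{HiS}. Subtracting the formulas for $f$ and for $\mathrm{id}_M$ gives the last assertion of Theorem \ref{thm:sgn}.
\end{proof}

We turn to the construction of $\cW$. Let $q\colon\bar M\to M$ be the connected covering with fundamental group $\pi$. The tube $T$ lifts homeomorphically to a subset $\bar T\cong N\times D^2$ of $\bar M$, whose inclusion induces an isomorphism of fundamental groups.

\begin{lemma}\label{lem:phi}
The coordinate $z\colon\bar T\to D^2$ extends to a continuous function $\varphi\colon\bar M\to\bC$ with $|\varphi|=1$ outside $\bar T$.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp} the pair $(\bar M,\bar T)$ is $2$-connected, so $H^2(\bar M,\bar T;\bZ)=0$. Put $X=\bar M\setminus\inte\bar T$. Excision gives $H^2(X,\partial X;\bZ)=0$, so $H^1(X;\bZ)\to H^1(\partial X;\bZ)$ is onto. As $S^1=K(\bZ,1)$, the map $z\colon\partial X\to S^1$ extends over $X$.
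\end{proof}

The flat bundle $\bar\cV=\tilde M\times_\pi B$ on $\bar M$ restricts on $\bar T$ to the pullback of $\cV_N$. Let $\cE$ be its pushdown to $M$, the flat bundle of Hilbert $B$-modules with fibers
\[
\cE_x=\bigoplus_{y\in q^{-1}(x)}\bar\cV_y.
\]
For $U\subset M$ open, a bounded continuous function on $q^{-1}(U)$ acts by multiplication on the continuous sections of $\cE|_U$. The conjugate function acts as its adjoint.

Cover $M$ by open balls $U_1,\dots,U_r$, each relatively compact in a larger ball. For each $j$ we make two choices. First, index the sheets over $U_j$ by $\Gamma/\pi$ and lift each of them to $\tilde M$. This gives a flat unitary trivialization
\[
v_j\colon\cE|_{U_j}\to U_j\times E.
\]
Second, choose a continuous function $\theta_j\colon q^{-1}(U_j)\to\bR$ such that
\[
e^{i\theta_j}=\varphi\quad\text{on all but finitely many sheets.}
\]
This is possible because only finitely many sheets meet the compact set $\bar T$, and each of the others is a ball on which $|\varphi|=1$. For $x\in U_j\cap U_k$ define a path of unitaries on $E$ by
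\[
c_{jk}(x)_t=v_j(x)\,e^{it(\theta_j-\theta_k)}\,v_k(x)^*,\qquad 0\le t\le1.
\]
Clearly $c_{jk}c_{kl}=c_{jl}$.

\begin{lemma}\label{lem:cocycle}
Each $c_{jk}$ is a norm continuous map from $U_j\cap U_k$ to the unitary group $\cU(A)$, and $p\circ c_{jk}$ is locally constant.
\end{lemma}

\begin{proof}
Work over one component of $U_j\cap U_k$. There $c_{jk}(x)_t$ is the product of the constant unitary $v_jv_k^*$ and a diagonal unitary with one entry $e^{it(\theta_j-\theta_k)}$ for each sheet. Every entry is continuous in $(x,t)$ and equals $1$ at $t=0$.

On all but finitely many sheets $e^{i(\theta_j-\theta_k)}=1$, so $\theta_j-\theta_k$ is constant on each of these sheets. The corresponding entries therefore equal $1$ at $t=1$, which shows $c_{jk}(x)\in A$. They are also independent of $x$. Hence $c_{jk}(x)-c_{jk}(x')$ has only finitely many nonzero entries, lies in $J$, and tends to $0$ in norm as $x'\to x$.
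\end{proof}

\begin{definition}\label{def:W}
Let $\cW$ be obtained by gluing the bundles $U_j\times A$ by left multiplication with the $c_{jk}$. By Lemma \ref{lem:cocycle} its reduction modulo $J$ is flat. Let $\rho\colon\Gamma\to\cU(A/J)$ be the holonomy of this reduction, extended to the maximal $C^*$-algebra $C^*\Gamma$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
A flat bundle is associated to its holonomy, so $p_*[\cW]=\rho_*[\cV_M]$.

Choose real functions $\chi_j\in C_c(U_j)$ with $\sum_j\chi_j^2=1$. Then $[\cW]$ is the class of the projection $P=(\chi_j\chi_kc_{jk})_{j,k}\in M_r(C(M)\otimes A)$. Let $\sE=C(M;\cE)$, a Hilbert $C(M)\otimes B$-module. The adjointable operators
\[
V_t\colon\sE\to C(M,E)^r,\qquad V_ts=(\chi_jv_je^{it\theta_j}s)_j,
\]
satisfy $V_t^*V_t=1$ and $V_tV_t^*=P_t$. By (2), $\kappa_*[\cW]$ is therefore the index of
\[
V_0^*V_1=\sum_j\chi_j^2e^{i\theta_j}\colon\sE\to\sE.
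\]
This is multiplication by a function on $\bar M$ which agrees with $\varphi$ outside a compact set. Functions in $C_c(\bar M)$ act compactly on $\sE$. Indeed, they are linear combinations of functions $h\ge0$ supported in a single sheet, and such an $h$ acts as the rank one operator defined by $\sqrt h$ times the unit section of $\bar\cV$ on that sheet. Consequently
\[
\kappa_*[\cW]=\ind(\varphi\colon\sE\to\sE).
\]

Now consider the closed submodule $\sE_0=C_0(\inte\bar T;\bar\cV)$ of $\sE$. Since $1-|\varphi|^2\in C_0(\inte\bar T)$, the same argument exhibits this function as a limit of sums of rank one operators defined by elements of $\sE_0$. Hence $\varphi$ is unitary modulo compact operators on
\[
\{s\in C([0,1],\sE):s(1)\in\sE_0\}.
\]
This is a homotopy of Kasparov cycles from $(\sE,\varphi)$ to $(\sE_0,\varphi)$. The latter is multiplication by $z$ on $C_0(N\times D;\cV_N)$, whose index is $\iota_![\cV_N]$.
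\end{proof}

Finally, $\tau_{M,N}$ depends only on $T\subset M$. Two systems of charts $(U_j,v_j,\theta_j)$ together form a third, so they give conjugate holonomies and the same map $\rho_*$. The quotient of two choices of $\varphi$, taken to be $1$ on $\bar T$, is a map $\bar M\to S^1$ which is trivial on the fundamental group. It thus equals $e^{ih}$ for a continuous real function $h$, and replacing every $\theta_j$ by $\theta_j+h$ does not change the $c_{jk}$. Theorems \ref{thm:main} and \ref{thm:sgn} are now proved.

\begin{remark}\label{rem:KK}
The pullback $A_\Gamma=\{(x,a)\in C^*\Gamma\oplus A:\rho(x)=p(a)\}$ is a separable extension of $C^*\Gamma$ by the contractible ideal $J$. Under the isomorphism $\K_*(A_\Gamma)\cong\K_*(C^*\Gamma)$, the transfer is induced by the pullback of $\kappa$ to $\KK(A_\Gamma,C^*\pi)$. By half-exactness, $A_\Gamma\to C^*\Gamma$ is always invertible in E-theory, and it is invertible in KK-theory if $\rho$ has a completely positive contractive lift \cite[19.5 and 25.5]{Bla}. So $\tau_{M,N}$ comes from a class in $\mathrm{E}(C^*\Gamma,C^*\pi)$, and from a class in $\KK(C^*\Gamma,C^*\pi)$ when such a lift exists.

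In \cite{KS} the role of $p_*^{-1}$ is played by the boundary isomorphism of the Calkin extension over $C^*(\pi\times\bZ)$. That isomorphism is not induced by a class in Kasparov's group. If it were, restricting to the scalar Calkin algebra $\mathcal Q$ and applying the trivial representation of $\pi\times\bZ$ would give a class in $\KK^1(\mathcal Q,\bC)$ inducing the Fredholm index. But Kasparov cycles are countably generated, and $\mathcal Q$ has no nonzero representation on a separable Hilbert space.
\end{remark}

\begin{remark}\label{rem:real}
To prove Theorem \ref{thm:main} for real group $C^*$-algebras, stop the paths at $t=\frac12$. Regard $E$ as a Hilbert module over the real $C^*$-algebra of $\pi$, and let $F$ be complex conjugation. Let $A$ consist of the paths $(a_t)_{t\in[0,1/2]}$ of complex linear operators for which $[F,a_0]=0$ and $[F,a_{1/2}]$ is compact, and let $J=C_0((0,\frac12],\bK(E))$. Lemma \ref{lem:cocycle} still holds, because the $v_j$ are real and almost all diagonal entries equal $\pm1$ at $t=\frac12$.

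For $\kappa$ take $(E,\ev_{1/2},F)$. This is an ungraded Kasparov cycle with a complex structure anticommuting with $F$, so it defines a real KK-class which lowers degrees by $2$. The class $\kappa_*[\cW]$ is represented by
\[
V_{1/2}^*FV_{1/2}=\sum_j\chi_j^2e^{-i\theta_j/2}Fe^{i\theta_j/2}=F\sum_j\chi_j^2e^{i\theta_j},
\]
a compact perturbation of $F\varphi$. On $\sE_0$ the operator $F\varphi$ is the product of $\cV_N$ with the family $w\mapsto\overline{zw}$, which is the real Bott class of $D$. The rest of the proof is unchanged.
\end{remark}

The cocycle also gives the strengthening noted at the end of \cite{KS}.

\begin{proposition}
The transfer vanishes on the image of $\K_*(C^*\pi_1(M\setminus N))$ in $\K_*(C^*\Gamma)$, and hence on the image of $\K_*(C^*\pi)$. If $M$ is spin and $\alpha(N)\ne0$, then $\alpha(M)$ lies in neither image.
\end{proposition}

\begin{proof}
The open set $W=M\setminus T$ is homotopy equivalent to $M\setminus N$, and $|\varphi|=1$ on $q^{-1}(W)$. Lemma \ref{lem:cocycle} does not use that the cover is finite, so we may add charts covering $W$ in which $e^{i\theta_j}=\varphi$ on every sheet. The transition functions between these charts are locally constant in $\cU(A)$ and take equal values at $t=0$ and $t=1$. On $\pi_1(W)$ the holonomy $\rho$ is therefore conjugate to $p\circ\sigma$, where $\sigma\colon C^*\pi_1(W)\to A$ satisfies $\ev_0\circ\sigma=\ev_1\circ\sigma$. Thus $\kappa_*\sigma_*=0$. Pushing $N$ into $W$ along a normal direction shows that $\pi\to\Gamma$ factors through $\pi_1(W)$. The last assertion follows from Theorem \ref{thm:main}.
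\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} J.~E. Avron, R. Seiler and B. Simon, \emph{Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. \textbf{159} (1994), 399--422.

\bibitem{Bla} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., MSRI Publications 5, Cambridge University Press, 1998.

\bibitem{Engel} A. Engel, \emph{Wrong way maps in uniformly finite homology and homology of groups}, J. Homotopy Relat. Struct. \textbf{13} (2018), 423--441.

\bibitem{GL} M. Gromov and H.~B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{58} (1983), 83--196.

\bibitem{HPS} B. Hanke, D. Pape and T. Schick, \emph{Codimension two index obstructions to positive scalar curvature}, Ann. Inst. Fourier \textbf{65} (2015), 2681--2710.

\bibitem{HaS} B. Hanke and T. Schick, \emph{Enlargeability and index theory}, J. Differential Geom. \textbf{74} (2006), 293--320.

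\bibitem{HR} N. Higson and J. Roe, \emph{Analytic K-homology}, Oxford University Press, 2000.

\bibitem{HSX} N. Higson, T. Schick and Z. Xie, \emph{$C^*$-algebraic higher signatures and an invariance theorem in codimension two}, Geom. Topol. \textbf{22} (2018), 3671--3699.

\bibitem{HiS} M. Hilsum and G. Skandalis, \emph{Invariance par homotopie de la signature \`a coefficients dans un fibr\'e presque plat}, J. Reine Angew. Math. \textbf{423} (1992), 73--99.

\bibitem{Kub19} Y. Kubota, \emph{The relative Mishchenko--Fomenko higher index and almost flat bundles II: Almost flat index pairing}, arXiv:1908.10733.

\bibitem{Kub21} Y. Kubota, \emph{Codimension 2 transfer of higher index invariants}, arXiv:2103.04741.

\bibitem{KS} Y. Kubota and T. Schick, \emph{The Gromov--Lawson codimension 2 obstruction to positive scalar curvature and the $C^*$-index}, Geom. Topol. \textbf{25} (2021), 949--960; arXiv:1909.09584.

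\bibitem{Luo} Y. Luo, \emph{Codimension 2 transfer of signatures in L theory}, arXiv:2510.22624.

\bibitem{NSZ} M. Nitsche, T. Schick and R. Zeidler, \emph{Transfer maps in generalized group homology via submanifolds}, Doc. Math. \textbf{26} (2021), 947--979.

\bibitem{RW} J. Rosenberg and S. Weinberger, \emph{The signature operator at 2}, Topology \textbf{45} (2006), 47--63.

\bibitem{SchickICM} T. Schick, \emph{The topology of positive scalar curvature}, Proceedings of the International Congress of Mathematicians (Seoul 2014), Vol.~II, 1285--1307.

\end{thebibliography}

\end{document}
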